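\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Fp{\mathbb F_p}
\def\O{\mathcal O}\def\CC{\mathcal C}\def\EE{\mathcal E}
\def\m{\mathfrak m}\def\g{\mathfrak g}\def\vi{\varphi}
\def\GL{\mathrm{GL}}\def\Hom{\mathrm{Hom}}\def\Ad{\mathrm{Ad}}
\def\Lie{\mathrm{Lie}\,}\def\ab{\mathrm{ab}}\def\e{\mathbf e}
\def\cqfd{\hfill$\square$\vskip 2mm}
\newcommand{\s}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\noindent{\bf #1.}}

\begin{document}
\title{Tate modules and Breuil--Kisin--Fargues modules over a perfectoid field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This article determines which $\Z_p$-representations of the Galois group of a
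perfectoid field $F$ come from a Breuil--Kisin--Fargues module of given Hodge
type. In particular it describes the Tate modules of $p$-divisible groups over
$\O_F$. Outside three exceptional types, the determinant is the only
obstruction. For example, \emph{every} representation of rank $5$ with
determinant $\Z_p(2)$ is the Tate module of a $p$-divisible group. In the
exceptional types there is one more condition, which concerns tame inertia
modulo $p$. For the type $(1,1,0,0)$ we prove that this condition is necessary
only when the residue field is algebraically closed.

Genestier and Lafforgue \cite{GL} describe the image of the Dieudonn\'e functor
on Breuil--Kisin modules by means of Hodge--Pink structures, with no
transversality condition. We consider the same kind of modules over a
perfectoid base, and we describe the image of their Galois realization. The
last section treats split reductive groups and prescribes the special fibre as
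well, at the cost of an extension of degree prime to $p$.

Let $F$ be a perfectoid field of characteristic $0$, with residue field $k$ of
characteristic $p$. Let $L$ be its tilt, so that $G_F=G_L$. Let $\O$ be the ring
of integers of $L$ and $\m$ its maximal ideal. We put $A=W(\O)$ and write $\vi$
for the Frobenius. Let $\xi$ generate the kernel of $\theta:A\to\O_F$, and let
$\widehat A$ be the $\xi$-adic completion of $A[\frac1p]$, a discrete valuation
ring. A bar on a module or a matrix denotes reduction modulo $p$. We put
$z=\overline\xi$ and normalize the valuation of an algebraic closure
$\overline L$ by $v(z)=1$. The group $\Gamma=v(L^\times)$ is a dense
$\Z[\frac1p]$-submodule of $\R$. All $\Z_p$-representations are continuous and
free of finite rank.

\begin{defi}
A $\vi/A$-module, or Breuil--Kisin--Fargues module, is a finite free $A$-module
$M$ with an isomorphism $\vi_M:\vi^*M[\frac1\xi]\to M[\frac1\xi]$. It has Hodge
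type $\mu\in\Z^n$ if the matrix of $\vi_M$ lies in
$\GL_n(\widehat A)\,\xi^\mu\,\GL_n(\widehat A)$. Its Galois realization is
$$T(M)=\Hom_{W(L),\vi}\big(M\otimes_AW(L),W(\overline L)\big).$$
A representation $T$ of $G_F$ is of type $\mu$ if $T\simeq T(M)$ for some $M$
of Hodge type $\mu$.
\end{defi}

When $F$ is the completion of a Kummer tower $K(\pi_K^{1/p^\infty})$, a
$\vi/\mathfrak S$-module of \cite{GL} gives a $\vi/A$-module by extension of
scalars. Its Hodge type is the relative position of its Hodge--Pink lattice.

We use the following known results. The functor
$\Hom_\vi(-,W(\overline L))$ is an anti-equivalence from \'etale $\vi$-modules
over $W(L)$ to representations of $G_L$, and likewise modulo $p$. Matrices in
$\GL_n(A)$ give exactly the unramified representations
(\cite[4.1.1]{Katz}, \cite{Fo}). The $p$-divisible groups $H$ over $\O_F$ of
height $n$ and dimension $d$ correspond contravariantly to the $\vi/A$-modules
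$M$ of Hodge type $(1^d,0^{n-d})$. The cokernel of $\vi_M$ is then free over
$\O_F$, and $T(M)=T_pH$. Up to a Frobenius twist, $M\otimes_AW(k)$ is the
Dieudonn\'e module of the special fibre. For this see
\cite[Theorem 17.5.2]{SW20}, \cite{Lau} and \cite[\S5.4]{ALB}. We choose $\xi$
so that $(A,\xi\vi)$ corresponds to $\mu_{p^\infty}$.

The units of $A[\frac1\xi]$ are $A^\times\xi^{\Z}$. So, with $|\mu|=\sum\mu_i$,
a representation $T$ of type $\mu$ satisfies
\begin{equation}\tag{D}
\det T\ \text{ is the twist of }\ \Z_p(|\mu|)\ \text{ by an unramified character.}
\end{equation}
If $\mu=(m,\dots,m)$, then $T$ is of type $\mu$ exactly when $T(-m)$ is
unramified. We exclude this case, and by twisting we assume $\min\mu_i=0$.

Let $V$ be an irreducible $\Fp$-representation of $G_L$ and
$x:V\to\overline L$ a non-zero equivariant linear map. The sets
$\{\tau: v(x(\tau))\ge r\}$ are subrepresentations. Hence $v(x(\tau))$ takes a
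single value $v_0(x)$ on $V\setminus\{0\}$.

\begin{defi}
We write $\CC(V)$ for the set of the numbers $(p^{\dim V}-1)\,v_0(x)$. If
$V_1,\dots,V_r$ are the Jordan--H\"older factors of $T/pT$, with
multiplicities, we put $\CC(T)=\CC(V_1)+\dots+\CC(V_r)$.
\end{defi}

The set $\CC(V)$ is a non-empty subset of $\Gamma$. It is stable under
multiplication by $p^{\pm1}$ and under translation by $(p^{\dim V}-1)\Gamma$.
It records the exponents of the characters of tame inertia in $V$. Our main
result is the following.

\begin{thm}\label{main}
Let $\mu\in\Z^n$ be non-zero with $\min\mu_i=0$. Let $T$ be a representation of
$G_F$ of rank $n$ which satisfies {\rm(D)}.

a) If $\mu$ is not, up to order, one of $(1,0^{n-1})$, $(1^{n-1},0)$,
$(1,1,0,0)$, then $T$ is of type $\mu$.

b) If $\mu=(1,0^{n-1})$, then $T$ is of type $\mu$ if and only if $1\in\CC(T)$.
If $\mu=(1^{n-1},0)$, the condition is $1\in\CC(T^\vee(1))$.

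c) If $\mu=(1,1,0,0)$ and $1+p\in\CC(T)+(p^2-1)\Gamma$, then $T$ is of type
$\mu$. The converse holds when $k$ is algebraically closed.

The conditions in b) and c) hold whenever the dimensions of the
Jordan--H\"older factors of $T/pT$ have greatest common divisor $1$.
\end{thm}

Thus, for $n\ge5$ and $2\le d\le n-2$, the Tate modules of the $p$-divisible
groups of height $n$ and dimension $d$ over $\O_F$ are all the representations
of rank $n$ whose determinant is an unramified twist of $\Z_p(d)$.

\begin{cor}\label{geom}
Every representation $T$ of $G_F$ is a direct summand of the Tate module of a
one-dimensional formal group over $\O_F$. If $k$ is algebraically closed, $T$
is a direct summand of the Tate module of an abelian variety over $F$ with good
reduction.
\end{cor}

Over a discretely valued field with perfect residue field, Tate modules are the
lattices in crystalline representations with weights $0$ and $1$. This was
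conjectured by Fontaine and proved by Breuil and Kisin \cite{Br,Ki}. Over an
algebraically closed field, where there is no Galois action, $p$-divisible
groups were classified by Scholze and Weinstein \cite{SW13}.

The closest earlier results over other perfectoid fields are linear. Coates and
Greenberg \cite{CG} showed that a formal group has no higher Galois cohomology
over a deeply ramified field, so that every extension of $\Q_p/\Z_p$ by its
torsion comes from Kummer theory. Ponsinet \cite{Po} has studied this
phenomenon further. Theorem \ref{main} can be read as a non-abelian version, and
Lemma \ref{CGlem} is an analogue of their theorem modulo $p$. Fargues and
Fontaine \cite{FF} proved that their curve over $F$, minus a point, is the
spectrum of a Dedekind ring. It follows that a $\Q_p$-representation with
trivial determinant defines a modification of the trivial bundle, but this
gives no control of the type. Finally, the condition on endomorphisms in Lemma
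\ref{end} is an analogue modulo $p$ of the condition under which Ivanov and
Weinstein \cite{IW} prove that Rapoport--Zink spaces of infinite level are
cohomologically smooth.

\vskip1mm
The article is organized as follows.

In Section \ref{S1} we show that if a representation modulo $p$ comes from a
lattice with no extra endomorphisms, then so do all its lifts with the right
determinant.

In Section \ref{S2} we construct such lattices from cyclic vectors.

In Section \ref{S3} we prove the existence statements of Theorem \ref{main}.

In Section \ref{S4} we prove that the conditions in b) and c) are necessary.

In Section \ref{S5} we deduce Corollary \ref{geom}.

In Section \ref{S6} we replace $\GL_n$ by a split reductive group.

\section{Lifting from characteristic $p$}\label{S1}

An \'etale $\vi$-module over $L$ is a finite-dimensional $L$-vector space $N$
with a bijective $\vi$-semilinear map $\psi$. A \emph{solution} of $N$ is an
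$L$-linear map $\ell:N\to\overline L$ such that $\ell(\psi x)=\ell(x)^p$. There
are $p^{\dim N}$ solutions.

\begin{lem}\label{CGlem}
Let $\Lambda\subset N$ be an $\O$-lattice. Suppose that no non-zero solution
maps $\Lambda$ into $\O_{\overline L}$. Then $N=\m\Lambda+(\psi-1)N$.
\end{lem}
\pf{Proof} Since $\O$ is perfect,
$\Lambda_\infty=\sum_{j\in\Z}\psi^j(\m\Lambda)$ is an $\O$-module. It lies in
$\m\Lambda+(\psi-1)N$, so it is enough to show that $\Lambda_\infty=N$. Put
$$\nu(x)=\sup\{v(a): a\in L^\times,\ x\in a\Lambda_\infty\}\in\R\cup\{\infty\}.$$
This is a seminorm, written additively. It satisfies $\nu(\psi x)=p\,\nu(x)$, and
$\nu\ge0$ on $\Lambda$. The set $N_0=\{\nu=\infty\}$ is a $\psi$-stable subspace
contained in $\Lambda_\infty$.

Suppose that $N_0\ne N$, and let $\ell$ be a non-zero solution of $N/N_0$. As
$L$ is complete, $\ell$ is bounded for the norm $\nu$ on $N/N_0$. That is,
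$v(\ell(x))\ge\nu(x)-C$ for some constant $C$. Apply this to $\psi^jx$, divide
by $p^j$ and let $j$ tend to infinity. We get $v(\ell(x))\ge\nu(x)$, so
$\ell(\Lambda)\subset\O_{\overline L}$. This contradicts the hypothesis. \cqfd

Let $G$ be a split connected reductive group over $\Z_p$ whose derived group
$G'$ is simply connected. Let $S$ be a split maximal torus, $G^\ab=G/G'$ and
$\g=\Lie G'$. Before Section \ref{S6} we only need $G=\GL_n$, where
$\g=\mathfrak{sl}_n$. We write $\Phi\sim\Psi$ if $\Psi=g^{-1}\Phi\vi(g)$ for
some $g$ with coefficients in $L$ or in $W(L)$, according to the context.

\begin{defi}
An element $\Phi\in G(L)$ is non-degenerate if no non-zero solution of
$(\g(L),\Ad(\Phi)\circ\vi)$ maps $\g(\O)$ into $\O_{\overline L}$.
\end{defi}

This property is preserved by $\vi$-conjugation under $G(\O)$. It is also
preserved by $\Phi\mapsto\vi^{\pm1}(\Phi)$. Note that
$\vi(\Phi)=\Phi^{-1}\Phi\,\vi(\Phi)\sim\Phi$.

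\begin{prop}\label{lift}
Let $\Phi\in G(A[\frac1\xi])$ and $\Psi\in G(W(L))$. Suppose that
$\overline\Phi$ is non-degenerate, that $\overline\Psi\sim\overline\Phi$, and
that $\Psi^\ab\sim a\Phi^\ab$ for some $a\in G^\ab(A)$. Then $\Psi\sim h\Phi$ for
some $h\in G(A)$ congruent to $1$ modulo $p$. If $a=1$, one can choose $h$ with
trivial image in $G(W(k))$.
\end{prop}
\pf{Proof} We may assume that $\overline\Psi=\overline\Phi$. Write
$\Psi^\ab=f^{-1}a\Phi^\ab\vi(f)$. Then $\overline a=\overline f^{\,1-p}$, so
$\overline f\in G^\ab(\O)$. Replace $f$ by $f[\overline f]^{-1}$ and $a$ by
$a[\overline f]^{p-1}$. Both are now congruent to $1$ modulo $p$, and $a$ is
unchanged if it was equal to $1$. Choose a section $\iota$ of $S\to G^\ab$.
Replace $\Phi$ by $\iota(a)\Phi$ and $\Psi$ by
$\iota(f)\Psi\vi(\iota(f))^{-1}$. Then $\Psi\Phi^{-1}$ lies in $G'(W(L))$ and is
congruent to $1$ modulo $p$.

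Suppose that $\Psi\Phi^{-1}\equiv1+p^rZ$ modulo $p^{r+1}$, with $r\ge1$ and
$Z\in\g(L)$. Put $\psi=\Ad(\overline\Phi)\circ\vi$. By Lemma \ref{CGlem} we can
write $Z=X+(\psi-1)Y$ with $X\in\m\g(\O)$. Choose $g_r\in G'(W(L))$ and
$h_r\in G'(A)$ congruent to $1+p^rY$ and $1+p^rX$ modulo $p^{r+1}$. We take for
$h_r$ a product of elements $u_\alpha(p^r[x])$ and $\alpha^\vee(1+p^r[x])$ with
$x\in\m$, so that its image in $G(W(k))$ is trivial. Then
$$g_r\Psi\vi(g_r)^{-1}\equiv\big(1+p^r(Y+Z-\psi Y)\big)\Phi\equiv h_r\Phi
\pmod{p^{r+1}}.$$
Replace $\Psi$ by $g_r\Psi\vi(g_r)^{-1}$ and $\Phi$ by $h_r\Phi$, which does not
change $\overline\Phi$, and continue. The products of the $g_r$ and of the
$h_r$ converge $p$-adically. \cqfd

An \emph{endomorphism} of $\Phi\in\GL_n(L)$ is a matrix
$\ell\in M_n(\overline L)$ such that $\ell\Phi=\Phi\vi(\ell)$. The endomorphisms
form a ring isomorphic to $M_n(\Fp)$.

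\begin{lem}\label{end}
If every endomorphism of $\Phi\in\GL_n(L)$ with entries in $\O_{\overline L}$ is
scalar, then $\Phi$ is non-degenerate.
\end{lem}
\pf{Proof} The solutions of $\mathfrak{gl}_n(L)$ are the maps
$X\mapsto\mathrm{tr}(\ell X)$, where $\ell$ is an endomorphism. A non-zero
solution of $\mathfrak{sl}_n(L)$ extends to one of these, with $\ell$
non-scalar. If it is integral on $\mathfrak{sl}_n(\O)$, then
$\ell-\ell_{11}\mathrm{Id}$ has integral entries. The eigenvalues of $\ell$ are
algebraic over $\Fp$, so $\ell_{11}$ is integral as well. Hence $\ell$ is
integral, contrary to the hypothesis. \cqfd

\section{Cyclic vectors and lattices modulo $p$}\label{S2}

Let $T$ be a representation of rank $n\ge2$. Let
$N=\Hom_{G_L}(\overline T,\overline L)$ be the \'etale $\vi$-module of
$\overline T$. A vector $x\in N$ is \emph{cyclic} if $x,\vi x,\dots,\vi^{n-1}x$
is a basis of $N$. By Moore's determinant formula, this means that the map $x$
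is injective. In that case $\vi^nx=\sum_{i<n}a_i\vi^ix$, where
$X^{p^n}-\sum a_iX^{p^i}=\prod_{\tau\in\overline T}(X-x(\tau))$. We put
\begin{equation}\label{gamma}
\gamma(x)=v(a_0)=\sum_{\tau\ne0}v(x(\tau))\in\Gamma .
\end{equation}
The cyclic vectors form an open subset of $N$, on which $\gamma$ is locally
constant.

We call a cyclic vector \emph{generic} if it is not an eigenvector of any
non-scalar endomorphism of $N\otimes\overline L$ commuting with $\vi$. This
excludes finitely many proper subspaces of $N$. So every cyclic vector is a
limit of generic ones. If $x$ is generic, so is $\vi^{j}x$ for $j\in\Z$, and
$\gamma(\vi^jx)=p^j\gamma(x)$.

\begin{lem}\label{cyc}
For every $c\in\CC(T)$ there is a generic $x$ with $\gamma(x)\equiv c$ modulo
$(p^n-1)\Gamma$. If $T$ satisfies {\rm(D)}, then $\gamma(x)\equiv|\mu|$ modulo
$(p-1)\Gamma$ for every cyclic $x$. In particular
$\CC(T)\subset|\mu|+(p-1)\Gamma$.
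\end{lem}
\pf{Proof} Let $0=T_0\subset\dots\subset T_r=\overline T$ be a Jordan--H\"older
series. Put $V_i=T_i/T_{i-1}$, $n_i=\dim V_i$ and $m_i=\dim T_{i-1}$. Write
$c=\sum c_i$ with $c_i\in\CC(V_i)$. The functor $\Hom_{G_L}(-,\overline L)$ is
exact. So there is $x_i\in N$ which vanishes on $T_{i-1}$ and has constant
valuation $p^{-m_i}c_i/(p^{n_i}-1)$ on $T_i\setminus T_{i-1}$.

Take $x=\sum b_ix_i$, with $v(b_i)\in(p^n-1)\Gamma$ and
$v(b_1)\gg\dots\gg v(b_r)$. On $T_i\setminus T_{i-1}$, which has
$p^{m_i}(p^{n_i}-1)$ elements, the term $b_ix_i$ dominates. Hence $x$ is
cyclic, and $\gamma(x)\equiv c$ by \eqref{gamma}. We then replace $x$ by a
nearby generic vector.

In a cyclic basis the determinant of $\vi$ is $\pm a_0$. By (D) it is the
product of $z^{|\mu|}$, a unit and a $(p-1)$-th power. This gives the second
assertion. \cqfd

From now on vectors and matrices are indexed by $\Z/n\Z=\{0,\dots,n-1\}$. We
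write $(\e_j)$ for the standard basis of $\R^n$. For $\lambda\in\R^n$ let
$y=y(\lambda)$ be the unique solution of $py_j-y_{j+1}=\lambda_j$. Explicitly,
$$(p^n-1)\,y(\lambda)_j=\sum_{i=0}^{n-1}p^{n-1-i}\lambda_{j+i}.$$
We put $\sigma(\lambda)=(p^n-1)\,y(\lambda)_0$. We call $\lambda$
\emph{regular} if the $y(\lambda)_j$ are distinct. The letter $m$ will run over
the positive multiples of $n$, so that $p^m\equiv1$ modulo $p^n-1$.

\begin{prop}\label{lattice}
Let $x\in N$ be generic, let $\lambda$ be regular, and put $y=y(\lambda)$. Let
$\lambda^{(m)}\in\Gamma^n$ be vectors such that $\lambda^{(m)}-p^m\lambda$ is
bounded and
\begin{equation}\label{cong}
\sigma(\lambda^{(m)})\equiv\gamma(x)\pmod{(p^n-1)\Gamma}.
\end{equation}
Let $J$ be a set of pairs $(i,j)$ with $i\ne j+1$ and $y_i>py_j$. Then, for $m$
large, $N$ has a basis in which the matrix of $\vi$ is non-degenerate and of the
form $\kappa Q$, where
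\begin{itemize}
\item $\kappa\in\GL_n(\O)$ is congruent to $1$ modulo $\m$,
\item $v(Q_{j+1,j})=\lambda^{(m)}_j$ for all $j$, $Q_{ij}=1$ for $(i,j)\in J$,
and the other entries of $Q$ are zero.
\end{itemize}
\end{prop}
\pf{Proof} Let $j_+$ and $j_-$ be the indices where $y$ is largest and smallest.
Take the basis $\varepsilon_{j_++i}=\vi^ix$, $0\le i<n$. In it the matrix of
$\vi$ is $C=uP$, where $P$ has non-zero entries only at the places $(j+1,j)$,
and $u-1$ has non-zero entries only at the places $(i,j_+)$ with $i\ne j_+$. The
non-zero entries of $P$ are all $1$, except for one which is $a_0$.

Put $\pi_j=v(P_{j+1,j})$. Then $\sigma(\pi)=p^r\gamma(x)$, where $r$ depends
only on $j_+$. Starting from $\vi^{-r}x$ instead of $x$, we may therefore
assume that $\sigma(\lambda^{(m)}-\pi)\in(p^n-1)\Gamma$. Then
$\delta=y(\lambda^{(m)}-\pi)$ has $\delta_0\in\Gamma$, and the recurrence gives
$\delta\in\Gamma^n$. Moreover $\delta-p^my$ is bounded.

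Let $D$ be a diagonal matrix with $v(D_j)=\delta_j$, and put
$$\kappa=D^{-1}uD,\qquad Q=D^{-1}P\vi(D)+\sum_{(i,j)\in J}E_{ij}.$$
The matrix $Q$ has the required shape, because
$\pi_j+p\delta_j-\delta_{j+1}=\lambda^{(m)}_j$. As $m$ tends to infinity,
$\kappa$ tends to $1$, because $y_{j_+}$ is the largest entry of $y$. By the
hypothesis on $J$,
$$C_m=D\,\kappa Q\,\vi(D)^{-1}=u\Big(P+\sum_{(i,j)\in J}D_iD_j^{-p}E_{ij}\Big)$$
tends to $C$. Given any small enough ball around $1$ in $M_n(L)$, the map
$g\mapsto C\vi(g)C_m^{-1}$ is a contraction of this ball for $m$ large. Its
fixed point $g_m$ satisfies $C_m=g_m^{-1}C\vi(g_m)$, and $g_m\to1$. Hence
$\kappa Q\sim C$.

The endomorphisms of $\kappa Q$ are the matrices $D^{-1}g_m^{-1}\ell g_mD$, where
$\ell$ runs over the finitely many endomorphisms of $C$. Let $\ell$ be
non-scalar. The vector $\varepsilon_{j_-}$ is generic, so $\ell_{i,j_-}\ne0$ for
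some $i\ne j_-$. For $m$ large the entry $(i,j_-)$ of
$D^{-1}g_m^{-1}\ell g_mD$ has valuation
$v(\ell_{i,j_-})+\delta_{j_-}-\delta_i$, which tends to $-\infty$. We conclude
by Lemma \ref{end}. \cqfd

\section{The conditions are sufficient}\label{S3}

By the elementary divisors of a matrix in $\GL_n(L)$ we mean their valuations.

\begin{lem}\label{red}
Suppose that $T$ satisfies {\rm(D)}. Let $\Phi_0\in\GL_n(A[\frac1\xi])$ have
Hodge type $\mu$. Suppose that, in Proposition \ref{lattice}, the elementary
divisors of $Q$ are $p^m$ times those of $\overline\Phi_0$. Then $T$ is of type
$\mu$.
\end{lem}
\pf{Proof} The matrix $\vi^{-m}(\kappa Q)$ is non-degenerate, it defines $N$, and
it has the same elementary divisors as $\overline\Phi_0$. So it is the reduction
of some $\Phi\in\GL_n(A)\Phi_0\GL_n(A)$. Let $\Psi$ be a matrix of the \'etale
$\vi$-module of $T$. By (D) we may apply Proposition \ref{lift}. The matrix
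$h\Phi$ that it provides has Hodge type $\mu$. \cqfd

\pf{Beginning of the proof of Theorem \ref{main}} The duality
$M\mapsto M^\vee\otimes(A,\xi\vi)$ sends $T$ to $T^\vee(1)$. It exchanges the
types $(1^d,0^{n-d})$ and $(1^{n-d},0^d)$. So there are four cases to treat. In
the first three we take $\Phi_0=\xi^\mu$.

\vskip1mm
\emph{The type $(1,0^{n-1})$.} Take $\lambda=\e_{n-1}$. Then
$(p^n-1)y_j=p^j$, so $\lambda$ is regular and $\sigma(\lambda)=1$. If
$1\in\CC(T)$, Lemma \ref{cyc} gives a generic $x$ such that \eqref{cong} holds
for $\lambda^{(m)}=p^m\lambda$. We take $J=\emptyset$ and apply Lemma
\ref{red}. Here $\kappa Q$ is strictly triangular modulo $\m$, so the
$p$-divisible group obtained is connected.

\vskip1mm
\emph{The type $(1^d,0^{e})$ with $d\ge2$ and $e\ge3$.} Take $\lambda_j=0$ for
$0\le j<e$ and $\lambda_j=1$ for $e\le j<n$. The expansions in base $p$ of the
integers $(p^n-1)y_j$ are the $n$ distinct rotations of the word $\lambda$. So
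$\lambda$ is regular. We have $py_0=y_1<y_2$. We also have $py_1=y_2<y_{e+1}$,
since the words for $y_2$ and $y_{e+1}$ begin with $0$ and $1$. So we may take
$J=\{(2,0),(e+1,1)\}$. Put
$$\lambda^{(m)}=p^m\lambda+t_0(\e_0-\e_e)+t_1(\e_1-\e_e),\qquad t_0,t_1\in\Gamma.$$
Modulo $(p^n-1)\Gamma$ we have
$$\sigma(\lambda^{(m)})\equiv
\sigma(\lambda)+p^{d-1}\big((p^e-1)t_0+(p^{e-1}-1)t_1\big).$$
Let $x$ be any generic vector. By Lemma \ref{cyc},
$\gamma(x)\equiv d\equiv\sigma(\lambda)$ modulo $(p-1)\Gamma$. The greatest
common divisor of $p^e-1$ and $p^{e-1}-1$ is $p-1$. So \eqref{cong} holds for
suitable $t_0,t_1$, which we can take positive and independent of $m$.

Up to permutations of its rows and columns, $Q$ is the direct sum of a diagonal
matrix and of the block
$$\begin{pmatrix}\alpha_0&0&0\\1&\alpha_1&0\\0&1&\alpha_2\end{pmatrix},\qquad
v(\alpha_0)=t_0,\quad v(\alpha_1)=t_1,\quad v(\alpha_2)=p^m-t_0-t_1,$$
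formed by the rows $1,2,e+1$ and the columns $0,1,e$. For $m$ large this block
is integral, and it has a minor of size $2$ equal to $1$. Its elementary
divisors are therefore $(p^m,0,0)$, and those of $Q$ are $p^m\mu$. We apply
Lemma \ref{red}.

\vskip1mm
\emph{The type $(1,1,0,0)$.} Take $\lambda=(0,0,1,1)$, which is regular, and
$J=\{(3,0)\}$, which is allowed since $py_0=y_1<y_3$. Put
$\lambda^{(m)}=p^m\lambda+t(\e_0-\e_2)$. Then
$\sigma(\lambda^{(m)})\equiv1+p+p(p^2-1)t$. By the hypothesis and Lemma
\ref{cyc}, there is a generic $x$ with $\gamma(x)\equiv1+p$ modulo
$(p^2-1)\Gamma$. So \eqref{cong} holds for some $t>0$ in $\Gamma$. The rows $1,3$
and the columns $0,2$ of $Q$ form a block with elementary divisors $(p^m,0)$, and
we conclude as before.

\vskip1mm
\emph{The types with $\max\mu_i\ge2$.} Order $\mu$ so that $\mu_0-\mu_1\ge2$, and
put $\eta=\e_0-\e_1$. The number $(p^n-1)y(\eta)_j$ equals $1-p^{n-1}$ for $j=1$
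and $p^{j-2}(p-1)$ for $2\le j\le n$. So $\eta$ is regular and
$\sigma(\eta)=p^{n-2}(p-1)$. It follows that $\lambda=\mu-t_*\eta$ is regular for
all but finitely many real $t_*$. Fix such a $t_*$ with $0<t_*<1$.

Let $x$ be generic. By Lemma \ref{cyc}, $\gamma(x)\equiv\sigma(\mu)$ modulo
$(p-1)\Gamma$. So the set of $t\in\Gamma$ with
$\sigma(\mu)-t\sigma(\eta)\equiv\gamma(x)$ modulo $(p^n-1)\Gamma$ contains a coset
of $(p^n-1)\Gamma$, and is dense in $\R$. Choose $t_m$ in this set with
$|t_m-p^mt_*|\le1$. We take $\lambda^{(m)}=p^m\mu-t_m\eta$ and $J=\emptyset$.

For $m$ large, $t=p^{-m}t_m$ lies between $0$ and $1$. Choose $\beta\in\O$ with
$v(\beta)=t$. Let $\Phi_0$ be the direct sum of the $\xi^{\mu_j}$ for $j\ge2$ and
of
$$\begin{pmatrix}\xi^{\mu_0-1}&[\beta]\,\xi^{\mu_1}\\0&\xi^{\mu_1+1}\end{pmatrix}.$$
Since $[\beta]$ is a unit of $\widehat A$, the Hodge type of $\Phi_0$ is $\mu$.
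The elementary divisors of $\overline\Phi_0$ are
$\mu-t\eta=p^{-m}\lambda^{(m)}$. We apply Lemma \ref{red}.

\vskip1mm
Finally, suppose that the dimensions $n_i$ of the Jordan--H\"older factors have
greatest common divisor $1$. Then $\CC(T)$ is stable under translation by
$\sum(p^{n_i}-1)\Gamma=(p-1)\Gamma$. By Lemma \ref{cyc} it is equal to
$|\mu|+(p-1)\Gamma$. Applied to $T$ or to $T^\vee(1)$, this proves the last
sentence of the theorem. \cqfd

\section{The exceptional types}\label{S4}

For $x\in N$ put $v_0(x)=\min_\tau v(x(\tau))$. This is a norm on $N$, written
additively, and $v_0(\vi x)=p\,v_0(x)$. Hence $v_0\ge0$ on every $\vi$-stable
lattice. The computations below are in the spirit of Raynaud \cite{Ra}.

\begin{lem}\label{irr}
Let $V$ be an irreducible $\Fp$-representation of $G_L$ of dimension $n\ge1$. Let
$\Lambda$ be a $\vi$-stable lattice in its \'etale $\vi$-module.

a) If the elementary divisors of $\vi$ on $\Lambda$ are $(0,\dots,0,b)$, then
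$b\in\CC(V)$.

b) If $n=2$ and the elementary divisors are $a\le b$, then $pa+b\in\CC(V)$.
\end{lem}
\pf{Proof} a) The $\tau\in V$ such that $v(x(\tau))>0$ for all $x\in\Lambda$ form
a subrepresentation.

Suppose that it is $V$. Then $\vi$ is topologically nilpotent on $\Lambda$. On
$\Lambda/\m\Lambda$ it is nilpotent of corank $1$, so it has a cyclic vector. If
$x\in\Lambda$ lifts this vector, then $x,\dots,\vi^{n-1}x$ is a basis of
$\Lambda$. By \eqref{gamma}, $b=\gamma(x)=(p^n-1)v_0(x)$.

Suppose that it is $0$. Then $v_0(x)=0$ for some $x\in\Lambda$, so
$0\in\CC(V)$. Moreover $\Lambda/\m\Lambda$ has $p^n$ distinct solutions with
values in $\overline k$. So $\vi$ is bijective on it, and $b=0$.

b) Let $v(\beta)=a$. Replacing $\vi$ by $\beta^{-1}\vi$ twists $V$ by a character
and subtracts $a/(p-1)$ from $v_0$. By a), there is $x$ with
$(p^2-1)v_0(x)=b-a+(p+1)a$. \cqfd

\pf{End of the proof of Theorem \ref{main}} Let $T=T(M)$ with $M$ of Hodge type
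$(1^d,0^{n-d})$. Then $\overline M$ is a $\vi$-stable lattice in $N$, and
$\overline M/\vi(\overline M)\simeq(\O/z)^d$. A Jordan--H\"older series of $N$
cuts out a filtration of $\overline M$, whose graded pieces are $\vi$-stable
lattices $\Lambda_i$. By the snake lemma, the $\Lambda_i/\vi(\Lambda_i)$ are the
graded pieces of a filtration of $(\O/z)^d$.

If $d=1$ these pieces are cyclic, and the valuations of their annihilators add up
to $1$. Lemma \ref{irr} a) gives $1\in\CC(T)$. This proves b).

Now let $(n,d)=(4,2)$ and let $k$ be algebraically closed. If some
Jordan--H\"older factor has odd dimension, then Lemma \ref{cyc} gives
$\CC(T)+(p^2-1)\Gamma=2+(p-1)\Gamma$, which contains $1+p$.

Suppose that there are two factors of dimension $2$. If the first has elementary
divisors $a\le b$, the second has elementary divisors $1-b\le1-a$. By Lemma
\ref{irr} b), $\CC(T)$ contains
$$(pa+b)+p\big(p(1-b)+1-a\big)=1+p+(p^2-1)(1-b).$$

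Suppose finally that $\overline T$ is irreducible. Let $x\in N$ be non-zero and
put $y=v_0(x)$. The map $x$ embeds $\overline T$ in the $k$-line
$\{v\ge y\}/\{v>y\}$ formed from $\overline L$. The group $G_L$ acts on this line
by a character whose order is the order of $y$ in $\R/\Gamma$. By irreducibility,
the values of this character generate $\mathbb F_{p^4}$. So $y,py,p^2y,p^3y$ are
distinct modulo $\Gamma$, and multiplication by $p$ permutes their classes
cyclically. Four vectors whose values under $v_0$ are distinct modulo $\Gamma$
form an orthogonal basis of $N$. This applies to the $\vi^ix$.

The lattice $\overline M$ also has a basis of this kind. Indeed, expand any basis
of $\overline M$ in the $\vi^ix$, and take as pivot a term with smallest $v_0$.
We can use it to clear its coordinate from the other three vectors, with
multipliers in $\O$. We then repeat with these three vectors. In the end each
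vector is dominated by its own pivot.

Let $e_1,\dots,e_4$ be such a basis, numbered so that the $y_j=v_0(e_j)$ are
strictly increasing. Let $\Phi$ be the matrix of $\vi$ in it. Let $w$ be the
$4$-cycle defined by $py_j\equiv y_{w(j)}$ modulo $\Gamma$. The bases $(e_i)$
and $(\vi e_j)$ are both orthogonal, so
$$v(\Phi_{ij})\ge py_j-y_i,\qquad v\big((\Phi^{-1})_{ji}\big)\ge y_i-py_j,$$
with equality exactly when $i=w(j)$. The matrices $\Phi$ and $z\Phi^{-1}$ are
integral. Hence the numbers $r_j=py_j-y_{w(j)}\in\Gamma$ lie in $[0,1]$. Their
sum is $v(\det\Phi)=2$.

Both matrices have rank $2$ modulo $\m$. So each has two unit entries in
different rows and different columns. This gives
$$py_1\le y_3,\qquad py_2\le y_4,\qquad py_3-y_1\ge1,\qquad py_4-y_2\ge1.$$
Therefore $w(1)\ne4$ and $w(4)\ne1$, which leaves two cycles. If
$w=(1\,2\,4\,3)$, then $r_2=0$ and $r_3=1$. If $w=(1\,3\,4\,2)$, then $r_1=0$ and
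$r_4=1$. In both cases $w^2(1)=4$ and $r_1+r_4=r_2+r_3=1$. So $\CC(T)$ contains
$$(p^4-1)y_1=p^3r_1+p^2r_{w(1)}+p\,r_4+r_{w^3(1)}\equiv p+1
\pmod{(p^2-1)\Gamma}.$$
This proves c). \cqfd

\begin{rem}
The condition in b) can fail. Let $p$ be odd, $k$ algebraically closed and
$\Gamma=\Z[\frac1p]$. The module $N$ defined by $\vi^2x=z^{2p-1}x$ is
irreducible, and it has lifts $T$ satisfying {\rm(D)} for $\mu=(1,0)$. But
$\CC(T)$ consists of the classes of $2p-1$ and $p(2p-1)$ modulo
$(p^2-1)\Gamma$, so it does not contain $1$.
\end{rem}

\section{Formal groups and abelian varieties}\label{S5}

\pf{Proof of Corollary \ref{geom}} We may assume that $T\ne0$. Put
$$T'=T\oplus(\det T)^{-1}(1)\oplus\Z_p .$$
It has rank $h\ge3$ and determinant $\Z_p(1)$, and $T'/pT'$ has a factor of
dimension $1$. By the first case of Section \ref{S3}, $T'=T_pH$ for a
one-dimensional formal group $H$ of height $h$ over $\O_F$.

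Suppose that $k$ is algebraically closed. A section $k\to\O$ makes $\O_F$ a
$W(k)$-algebra. Let $H_0$ be the special fibre of $H$. Let $I\subset\O_F$ be the
ideal generated by $p$ and by the coefficients of degree $<p^h$ of the series
$[p]$. It is principal, and $\O_F/I$ is strictly henselian. Over $\O_F/I$ the
group $H$ has exact height $h$, so it is constant by Lazard's theorem. By the
theorem of Lubin and Tate, in the form given in \cite[Proposition 3.79]{RZ}, $H$
is the pullback of the universal deformation $\mathcal H$ of $H_0$ along a
homomorphism $R=W(k)[[a_1,\dots,a_{h-1}]]\to\O_F$.

By Honda--Tate theory \cite{Ta}, there is a polarized abelian variety over $k$
whose $p$-divisible group is isogenous to $H_0\times H_0^\vee$. The two factors
have different slopes, so the polarization pairs each with the other. After a
$p$-power quasi-isogeny we may therefore assume that the $p$-divisible group is
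$H_0\times H_0^\vee$, with its standard alternating pairing. By the Serre--Tate
theorem and Grothendieck's existence theorem, there is an abelian scheme over $R$
with $p$-divisible group $\mathcal H\times\mathcal H^\vee$. Its pullback to
$\O_F$ has Tate module $T'\oplus T'^\vee(1)$. \cqfd

\begin{rem}
Let $k$ be algebraically closed, and let $T$ have rank $2$ and determinant
$\Z_p(1)$. The same argument, applied to a supersingular elliptic curve, shows
that $T$ is the Tate module of an elliptic curve with good supersingular
reduction if and only if $1\in\CC(T)$. In particular, over the completion of
$\Q_p^{\ab}$ there is such a curve all of whose torsion points are rational.

Likewise, over the completion of $\Z_p[\mu_{p^\infty}]$ there are one-dimensional
formal groups of every height with trivial Galois action on the Tate module. By
contrast, an abelian variety with good reduction over a finite extension $K$ of
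$\Q_p$ has finite torsion over $K(\mu_{p^\infty})$, by Imai's theorem \cite{Im}.
\end{rem}

\section{A more general setting}\label{S6}

Let $G$ and $S$ be as in Section \ref{S1}, and fix a Borel subgroup containing
$S$. We assume that $k$ is algebraically closed and fix a section $k\to\O$.
Multiplying $\xi$ by $\vi(a)/a$ for some $a\in W(k)^\times$, we arrange that its
image in $W(k)$ is $p$. Let $\chi$ be the cyclotomic character.

For $\Phi\in G(W(L))$ choose $Y\in G(W(\overline L))$ with $\vi(Y)=Y\Phi$. The
formula $g(Y)=\rho_\Phi(g)^{-1}Y$ defines a homomorphism
$\rho_\Phi:G_F\to G(\Z_p)$, up to conjugation. For $G=\GL_n$ it is the dual of
$T(M)$.

\begin{thm}\label{red-thm}
Let $\mu$ be a dominant cocharacter. Let $b\in G(W(k))\,p^\mu\,G(W(k))$, and let
$\nu_b$ be its dominant Newton point. Suppose that every simple coroot has a
strictly positive coefficient in $\mu-\nu_b$. Let $\rho:G_F\to G(\Z_p)$ be
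continuous, with $\rho^\ab=\mu^\ab\circ\chi^{-1}$. Then, after replacing $F$ by a
finite extension of degree prime to $p$, there is $\Phi\in G(A)\,\xi^\mu\,G(A)$
whose image in $G(W(k)[\frac1p])$ is $b$ and such that $\rho_\Phi\simeq\rho$.
\end{thm}

For $G=\GL_n$ and $\mu=(1^d,0^{n-d})$ this gives the following.

\begin{cor}
Let $H_0$ be a $p$-divisible group over $k$ of height $n$ and dimension $d$, with
no \'etale part and no multiplicative part. Let $T$ have rank $n$ and determinant
$\Z_p(d)$. Over a finite extension of $F$ of degree prime to $p$, the group $H_0$
has a lift with Tate module $T$. \cqfd
\end{cor}

We may assume that $b=b_0p^\mu$ with $b_0\in G(W(k))$. Let $Z_\mu$ be the
centralizer of $\mu$ and $W_\mu$ its Weyl group. Let $U_+$ and $U_-$ be the
unipotent groups whose roots satisfy $\s{\alpha,\mu}>0$ and $\s{\alpha,\mu}<0$.
The group
$$\EE=\{(u_+l,\ u_-\vi(l)) : u_\pm\in U_\pm,\ l\in Z_\mu\}$$
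acts on $G_k$ by $(q_1,q_2)\cdot g=q_1gq_2^{-1}$. For $w$ in the Weyl group we fix
a representative $\dot w\in G(\Fp)$, and we call $w$ \emph{minimal} if it is the
shortest element of $W_\mu w$.

We use two results of Pink, Wedhorn and Ziegler \cite[\S1.2]{PWZ}. Every
$\EE$-orbit contains some $\dot w$ with $w$ minimal. If $w'\le w$ are minimal,
then $\dot w$ lies in the closure of the orbit of $\dot w'$. (To compare with
their notation, take the frame given by the opposite Borel subgroup and by
$w_{0,\mu}w_0$, where $w_{0,\mu}$ and $w_0$ are the longest elements. Left
multiplication by $w_{0,\mu}w_0$ sends their indices to our minimal elements and
reverses the Bruhat order.)

\begin{lem}\label{cox}
Let $w$ be minimal with $\overline b_0\in\EE(k)\cdot\dot w$. There is a minimal
Coxeter element $c\le w$. For every root $\alpha$ there is $j$ with
$\s{c^j\alpha,\mu}\ne0$.
\end{lem}
\pf{Proof} We first show that every simple reflection occurs in $w$. Suppose that
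$s_i$ does not. Choose a character $\omega$ with
$\s{\omega,\alpha_j^\vee}=\delta_{ij}$, so that $w\omega=\omega$. Take a
representation of $G$ over $\Z_p$ whose generic fibre is irreducible of lowest
weight $-\omega$. Let $\Pi$ be its projection onto the part of $\mu$-weight
$-\s{\omega,\mu}$. Then $p^{\s{\omega,\mu}}b$ acts integrally, with reduction
$\overline b_0\Pi$. Since $\Pi u_+=\Pi=u_-\Pi$, we have
$\Pi\overline b_0\Pi=l\,\Pi\dot w\Pi\,\vi(l)^{-1}$ for some $l\in Z_\mu(k)$. As
$\dot w$ preserves the lowest weight line, $\overline b_0\Pi\vi$ is not
nilpotent. So the smallest slope $-\s{\omega,\nu_b}$ of $b$ is equal to
$-\s{\omega,\mu}$, which contradicts the hypothesis on $b$.

In a reduced word for $w$ keep only the first occurrence of each letter. This
gives a Coxeter element $c\le w$. If $s$ is simple and $sc<c$, then $s$ commutes
with all the letters that precede it in $c$, and so $sw<w$. Hence $c$ is minimal.

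The roots in an orbit of $c$ add up to $0$. So each orbit contains a root
$\beta>0$ with $c^{-1}\beta<0$. Since $c$ is minimal, $\beta$ is not a root of
$Z_\mu$. \cqfd

Let $y$ be the rational cocharacter with $py-c^{-1}y=\mu$. Let $U_y$ be the
unipotent group whose roots satisfy $\s{\alpha,y}<0$. The isogeny
$D\mapsto\dot c^{-1}D^{-1}\dot c\,\vi(D)$ of $S$ has degree $|\det(p-c^{-1})|$,
which is prime to $p$. So each of its fibres has a point over an extension of
degree prime to $p$.

After an extension of degree prime to $p$, the image of $\rho$ in $G(\Fp)$ is a
$p$-group, and so lies in a Borel subgroup. Hilbert's Theorem 90 and the
smoothness of $G$ then show that $\rho\simeq\rho_\Psi$ for some $\Psi\in G(W(L))$
with $\overline\Psi$ in a Borel subgroup defined over $\Fp$.

The next lemma replaces the choice of a generic cyclic vector. It finds rational
points on a twisted variety from a smooth fixed point, a standard device in the
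theory of versal actions \cite{DR}.

\begin{lem}\label{DLlem}
After an extension of degree prime to $p$, we have $\overline\Psi\sim u\dot c$
for some $u\in U_y(L)$ such that no non-zero solution of
$(\g(L),\Ad(u\dot c)\circ\vi)$ vanishes on $\Lie U_y$.
\end{lem}
\pf{Proof} By Lemma \ref{cox}, for every root $\alpha$ the sequence
$\s{\alpha,y},\s{c\alpha,y},\s{c^2\alpha,y},\dots$ has a non-zero term. In this
proof we call $\alpha$ positive if the first such term is negative. This defines
a Borel subgroup $B=SU$, and $U_y$ is normal in $U$. Conjugating by $G(\Fp)$, we
may assume that $\overline\Psi\in B(L)$.

Let $c=s_1\cdots s_r$ be a reduced word in the simple reflections of $B$. Every
simple reflection occurs, because $c$ fixes no non-zero vector in the span of the
roots. Let $X$ be the variety over $L$ of the $(g_0B,\dots,g_rB)$ such that
$$g_{i-1}^{-1}g_i\in B\cup B\dot s_iB,\qquad g_rB=\overline\Psi\vi(g_0)B.$$
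Write $\overline\Psi=Y^{-1}\vi(Y)$ with $Y\in G(\overline L)$. Left
multiplication by $Y$ identifies $X_{\overline L}$ with the compactification of
the Deligne--Lusztig variety of $c$. This is smooth \cite[Lemma 9.11]{DL}. It is
irreducible because every simple reflection occurs in $c$ \cite{BR}. Moreover $X$
has the rational point $(B,\dots,B)$. By the implicit function theorem over the
complete field $L$, the set $X(L)$ is Zariski dense.

The solutions of $(\g(L),\Ad(\overline\Psi)\circ\vi)$ are the maps
$\ell_0\circ\Ad(Y)$, where $\ell_0$ is a linear form on $\g$ defined over $\Fp$.
Fix a non-zero one. Its vanishing on $\Ad(g_0)\Lie U$ is a closed condition on
$X_{\overline L}$, and this condition does not hold everywhere. Indeed
$X_{\overline L}$ contains the constant sequences with $Yg_0\in G(\Fp)$. The span
of the $G(\Fp)$-conjugates of $\Lie U$ contains all root vectors and all coroots,
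so it is $\g$, as $G'$ is simply connected.

So there is $g_0\in G(L)$ which avoids these finitely many conditions and satisfies
$g_0^{-1}\overline\Psi\vi(g_0)\in B\dot cB$. We may thus assume that
$\overline\Psi=u_1t\dot cu_2$, with $u_i\in U(L)$ and $t\in S(L)$, and that no
non-zero solution vanishes on $\Lie U$. The last property is preserved by
$\vi$-conjugation under $B$. We remove $u_2$ using $\vi^{-1}(u_2)$. We then remove
$t$ using an element of $S$, after an extension of degree prime to $p$. Now
$\overline\Psi=u\dot c$ with $u\in U(L)$.

For $j\ge1$ let $V_j\subset U$ be the subgroup whose roots satisfy
$\s{c^{-i}\alpha,y}=0$ for $0\le i<j$. Then $U=V_1U_y$, and $V_j$ is trivial for
$j$ large. If $\alpha$ is a root of $V_j$, then $c\alpha$ is positive, and it is a
root of $V_{j+1}$ or of $U_y$. So, if $u=u'u''$ with $u'\in V_j$ and $u''\in U_y$,
$$u\dot c\sim u''\dot c\,\vi(u')\in V_{j+1}U_y\,\dot c.$$
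After finitely many steps $u$ lies in $U_y(L)$.

Let $\ell$ be a solution which vanishes on $\Lie U_y$. Let $\alpha$ be a positive
root with $\s{\alpha,y}=0$, and let $X_\alpha\in\g(\Fp)$ be a root vector. Then
$\Ad(u\dot c)X_\alpha\in\Fp^\times X_{c\alpha}+\Lie U_y$, so $\ell(X_\alpha)^p$ is a
multiple of $\ell(X_{c\alpha})$. By induction on the least $j$ with
$\s{c^j\alpha,y}\ne0$, the solution $\ell$ vanishes on $\Lie U$. Hence $\ell=0$.
\cqfd

\pf{Proof of Theorem \ref{red-thm}} After one more extension of degree prime to
$p$, there is $D\in S(L)$ with $D^{-1}\dot c\,\vi(D)=\dot c\,z^\mu$. Its valuation
is $y$. Put $D_m=\vi^m(D)$ and $z_m=z^{p^m\mu}$.

By Lemma \ref{cox}, $\dot w$ lies in the closure of the orbit of $\dot c$. So there
is a point $(q_1,q_2)=(u_+l,u_-\vi(l))$ of $\EE(k((s)))$ such that
$q_1\dot cq_2^{-1}$ lies in $G(k[[s]])$ and reduces to $\dot w$. Embed $k((s))$ in
$L$ by sending $s$ to a non-zero element of $\m$. Put
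$$g_m=\vi^{-1}(z_m^{-1}u_-z_m)\,q_1,\quad\text{so that}\quad
z_m\vi(g_m)^{-1}z_m^{-1}=\vi(l)^{-1}\big(z_m\vi(u_+)^{-1}z_m^{-1}\big)u_-^{-1}.$$
As $m$ tends to infinity, these two elements tend to $q_1$ and $q_2^{-1}$, while
$D_m^{-1}uD_m$ tends to $1$. Therefore
$$\Phi_m=g_mD_m^{-1}\,u\dot c\;\vi(D_mg_m^{-1})=\kappa_mz_m,\qquad\text{with}\quad
\kappa_m\to q_1\dot cq_2^{-1}.$$
For $m$ large, $\kappa_m$ lies in $G(\O)$ and reduces to $\dot w$.

The lattice $\g(\O)$ for $\Phi_m$ corresponds to the lattice
$\Ad(D_mg_m^{-1})\g(\O)$ for $u\dot c$. Since $g_m$ converges, there is
$a\in L^\times$ such that, for $m$ large, the latter contains
$a\,\alpha(D_m)X_\alpha$ for every root $\alpha$. If $\alpha$ is a root of $U_y$,
then $v(\alpha(D_m))=p^m\s{\alpha,y}$ tends to $-\infty$. By Lemma \ref{DLlem},
$\Phi_m$ is non-degenerate for $m$ large.

Applying $\vi^{-m}$, we obtain a non-degenerate element
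$\kappa z^\mu\sim\overline\Psi$, where $\kappa\in G(\O)$ reduces to $\dot w$. Now
use the formula for $g_m$ with $m=0$ and with a point of $\EE(k)$ that sends
$\dot w$ to $\overline b_0$. This gives a $\vi$-conjugation under $G(\O)$, after
which $\kappa$ reduces to $\overline b_0$.

Lift $\kappa$ to $G(A)$, and correct the lift by an element of
$G(W(k))\subset G(A)$ congruent to $1$ modulo $p$. We obtain a lift
$\widetilde\kappa$ whose image in $G(W(k))$ is $b_0$. Since $k$ is algebraically
closed, the hypothesis on $\rho^\ab$ gives
$\Psi^\ab\sim(\widetilde\kappa\,\xi^\mu)^\ab$. We apply Proposition \ref{lift}
with $a=1$. The element $\Phi=h\widetilde\kappa\,\xi^\mu$ has the required
properties. \cqfd

\end{document}
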